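# The weighted p-center problem on trees in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic $O(n)$-time algorithm for the weighted $p$-center problem on an $n$-vertex tree, with $p$ part of the input. Centers may be allowed anywhere on the edges or restricted to any given set of vertices. The best previous bound was $O(n\log n)$, due to Wang and Zhang, who suspected it to be optimal. Linear time was known for fixed $p$ and for equal weights. Our result answers a question of Bhattacharya, Das and Dev.

## 1. Introduction

Let $T$ be a tree with $n$ vertices and nonnegative edge lengths. We view edges as segments and write $d$ for the distance between points of $T$. Each vertex $v$ has a weight $w(v)\ge 0$ and a real addend $\beta(v)$. The set $S$ of *sites* is either the set of all points of $T$ (the *continuous case*) or a given nonempty set of vertices (the *discrete case*). Given $p\ge1$, we want

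$$\lambda^*=\min_{X\subseteq S,\ 1\le |X|\le p}\ \max_{v}\ \bigl(w(v)\,d(v,X)+\beta(v)\bigr)$$

and a set $X$ attaining it. The classical weighted $p$-center problems have $\beta=0$, with $S$ consisting of all points or of all vertices.

### Previous results

The main bounds for the classical continuous problem are the following.

| Authors | Time |
|---|---|
| Kariv and Hakimi [12] | $O(n^2\log n)$ |
| Megiddo and Tamir [14], with Cole's technique [7] | $O(n\log^2 n)$ |
| Banik, Bhattacharya, Das, Kameda and Song [3] | $O(n\log n+p\log^2 n\log(n/p))$ |
| Wang and Zhang [16] | $O(n\log n)$ |
| Bhattacharya, Das and Dev [4] | $O(n)$ for fixed $p$ |

In [3] this problem is called "weighted discrete", because the demand points are vertices. Wang and Zhang also obtain $O(n\log n)$ when the sites are all the vertices. Frederickson [9] obtained $O(n)$ for equal weights. For weighted paths, Stout [15] obtained $O(n+p\log n\,(1+\log(n/p)))$.

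Wang and Zhang describe obstacles to extending Frederickson's method to weights, and suspect an $\Omega(n\log n)$ lower bound [16, Section 1.2 of the arXiv version]. The existence of a linear-time algorithm for arbitrary $p$ is stated as an open problem in [4].

### The new result

**Theorem 1.** *In both the continuous and the discrete case, $\lambda^*$ and an optimal set of centers can be computed deterministically in $O(n)$ time and space. The constant does not depend on $p$.*

The model is the usual real RAM with the four arithmetic operations and comparisons. The bound is optimal, and it is new even for weighted paths. The $\Omega(n\log n)$ lower bound for points on a line [6] concerns unsorted input, so it does not apply to paths.

### Method and credit

We simulate a parallel computation at the unknown optimum, following Megiddo [13], and let some parts of it lag behind others, following Cole [7]. The computation builds summaries of larger and larger pieces of the tree. These summaries speed up the feasibility tests that drive the simulation. The idea of tests that become faster during the search is Frederickson's [9, 10]. Reducing a piece of the tree to a monotone list along a path follows Gawrychowski, Krasnopolsky, Mozes and Weimann [11]; see also the stems of [16].

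The new ingredient is a summary that can be built for all scales together with $O(n)$ work, in few parallel rounds, and without sorted matrices of candidate values. Along a path, the greedy test passes from one demand to a successor. We identify demands whose successor cannot change when the piece grows. All but three of the demands in a greedy chain through a piece are of this kind, and each such successor is computed only once.

Section 2 describes the greedy test, and Section 3 analyzes it along a path. Section 4 builds the summaries for a fixed cost $\lambda$. Section 5 carries out the search. We use two standard tools:

- linear-time median selection [5];
- lists stored in 2–3 trees [2], with path copying [8]. On lists of length at most $s$, splitting, concatenation and binary search take $O(\log(s+2))$ time and leave the old lists intact. Reporting $q$ consecutive elements takes $O(q+\log(s+2))$ time.

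Logarithms are binary.

## 2. The greedy test

### 2.1 Normalization

Call $\lambda$ *feasible* if $\lambda\ge\lambda^*$. Put $h(v)=d(v,S)$. Two traversals of $T$ compute $h$ and a nearest site for every vertex. We have $|h(u)-h(v)|\le d(u,v)$, and $h=0$ in the continuous case.

Let $\Delta$ be the total edge length, and put

$$\lambda_0=\max_v\bigl(w(v)h(v)+\beta(v)\bigr),\qquad \lambda_1=\max_v\bigl(w(v)\Delta+\beta(v)\bigr).$$

Then $\lambda_0\le\lambda^*\le\lambda_1$. Define $r_v=(\lambda-\beta(v))/w(v)$ if $w(v)>0$, and $r_v=\Delta$ otherwise. Each $r_v$ is an affine function of $\lambda$. For $\lambda\ge\lambda_0$ we have $r_v\ge h(v)$, and a nonempty $X\subseteq S$ has cost at most $\lambda$ exactly when it meets every set

$$B_v=\{s\in S: d(v,s)\le r_v\}.$$

Root $T$. Replace each vertex $v$ that has $q$ children by a downward path of $q+1$ copies, joined by edges of length zero. Attach one child to each of the first $q$ copies. The last copy is a leaf, and it alone carries the constraint $B_v$. Add one more copy $o$ of the root above the root, again with an edge of length zero. Copies of sites are sites.

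The new tree has $n$ leaves and $2n-1$ edges. Its root $o$ has one child, and every other nonleaf has two. From now on $T$ denotes this tree. **Until Section 5, $\lambda\ge\lambda_0$ is fixed.**

### 2.2 Tokens

We use a form of the greedy algorithm of Kariv and Hakimi [12]. A *token* is a pair $\tau=(\rho,\kappa)$ with a real *radius* $\rho$ and a *type* $\kappa\in\{\mathrm{supply},\mathrm{demand}\}$. A supply records a center at distance $\rho$. A demand asks for a center within distance $\rho$.

Tokens are ordered lexicographically, with $\mathrm{supply}<\mathrm{demand}$. We write $\tau+t$ for $(\rho+t,\kappa)$. This shift preserves the order.

Each leaf $v$ holds $(r_v,\mathrm{demand})$. A token of radius $\rho$ held by a vertex $y$ moves to the parent $u$, over an edge of length $\ell$, as follows.

- A supply arrives as $(\rho+\ell,\mathrm{supply})$.
- A demand with $\rho-\ell\ge h(u)$ arrives as $(\rho-\ell,\mathrm{demand})$.
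- A demand with $\rho-\ell<h(u)$ *fires* and opens a center.
  - In the continuous case, the center is the point of the edge at distance $\rho$ from $y$, and the token arrives as $(\ell-\rho,\mathrm{supply})$.
  - In the discrete case, the center is a site nearest to $y$, and the token arrives as $(\ell+h(y),\mathrm{supply})$.

Each nonleaf holds the smallest token that arrives at it. If $o$ holds a demand, that demand also fires and opens a site nearest to $o$. Let $N(\lambda)$ be the total number of firings. The procedure takes $O(n)$ time.

A token at $y$ is *valid* if its radius is at least $h(y)$. Inspection of the rules shows that a valid token $\tau$ arrives as a valid token $\tau'$ with

$$\tau'\le\tau+\ell. \tag{1}$$

In particular, all tokens of the procedure are valid.

**Lemma 2.** *The opened centers meet every $B_v$, and no set of fewer than $N(\lambda)$ sites does. Hence $\lambda$ is feasible if and only if $N(\lambda)\le p$.*

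*Proof.* Trace each token back to a leaf, its *owner*, breaking ties between equal tokens arbitrarily. While the token of $v$ is a demand, its radius at a vertex $y$ is $r_v-d(v,y)$.

Suppose this token fires on the edge from $y$ to $u$. Then $d(v,u)+h(u)>r_v$, so no path from $v$ to a site of $B_v$ contains $u$. Thus $B_v$ lies in the branch below $u$ that contains $v$. The opened center belongs to $B_v$; in the discrete case this follows from validity. It is a site of $B_v$ nearest to $u$, and its distance from $u$ is the radius of the arriving supply. By (1),

$$\text{every ancestor $u'$ of $u$, including $u$, holds a token at most } (d(u',B_v),\mathrm{supply}). \tag{2}$$

Let $X$ be the set of opened centers. We show from the top down that $d(y,X)\le\rho$ whenever $y$ holds a token of radius $\rho$. This is immediate for a supply, and for a demand that fires on the next edge or at $o$. For any other demand, the parent holds a token of radius at most $\rho-\ell$, and induction applies. Taking $y$ to be a leaf shows that $X$ meets every $B_v$.

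For the lower bound, let $v\ne v'$ own tokens that fire. We show that $B_v\cap B_{v'}=\emptyset$. Let $u$ be their lowest common ancestor. It holds at most one of the two tokens, so we may assume that the token of $v$ fires before arriving at $u$.

If the token of $v'$ does so too, then $B_v$ and $B_{v'}$ lie in different branches below $u$. Otherwise $u$ holds $(r_{v'}-d(v',u),\mathrm{demand})$. Then (2) gives $r_{v'}<d(v',u)+d(u,B_v)=d(v',B_v)$. ∎

## 3. The greedy test along a path

### 3.1 Clusters

Let $v_0,v_1,\dots,v_m$ be an upward path, with $m\ge1$. The *cluster* $C=C(v_0,v_m)$ consists of the edges of this path, called its *spine*, and of the side branches hanging from the *inner vertices* $v_1,\dots,v_{m-1}$. Let $|C|$ be its number of edges. We identify spine vertices with their indices.

For $0<j<m$, the *side token* $\tau_j$ is the token arriving at $v_j$ from its child off the spine. Let $K(C)$ be the number of firings on edges of $C$ off the spine. Neither depends on the token held by $v_0$.

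Given a valid *input* token $\tau_0$ at $v_0$, the greedy test moves a *running token* up the spine. At an inner vertex $v_j$, the running token is replaced by $\tau_j$ if $\tau_j$ is strictly smaller. We then say that $\tau_j$ is *picked up*; the input also counts as picked up. The token arriving at $v_m$ is the *output*. To *evaluate* $C$ is to compute the output and the number of firings on edges of $C$.

Put

$$x_j=-d(v_j,o),\qquad \varphi_j=x_j-h(v_j),\qquad \psi_j=x_j+h(v_j).$$

These numbers depend only on the vertex $v_j$. All three are nondecreasing along every upward path.

A token of radius $\rho$ at $v_j$ has *left end* $L=x_j-\rho$ and *right end* $R=x_j+\rho$. If it is valid, then

$$L\le\varphi_j\quad\text{and}\quad R\ge\psi_j. \tag{3}$$

Write $L_j,R_j$ for the ends of $\tau_j$.

A moving supply keeps its left end. A moving demand keeps its right end $R$ until it fires, and it fires on $v_jv_{j+1}$ exactly when $R<\psi_{j+1}$. Thus a demand $\tau_i$ that is picked up and not replaced fires in $C$ exactly when $R_i<\psi_m$. For a demand $\tau_i$ with $R_i<\psi_m$, define

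$$f(i)=\max\{j:\psi_j\le R_i\},\qquad g_i=\begin{cases}R_i&\text{in the continuous case,}\\ \varphi_{f(i)}&\text{in the discrete case.}\end{cases}$$

If this demand fires, it does so on the edge leaving $v_{f(i)}$ and becomes a supply with left end $g_i$. Both $f(i)$ and $g_i$ are nondecreasing functions of $R_i$. We have $f(i)\ge i$ and $g_i\ge\varphi_{f(i)}$. Hence

$$g_i\ge\varphi_0,\qquad\text{and}\qquad L_j\le g_i\ \text{ for all } j\le f(i). \tag{4}$$

### 3.2 Domination and the chain

A token $\sigma$ at a vertex $y$ *dominates* a token $\tau$ at $y'$ if $\sigma+d(y,y')<\tau$. Let $\tau_j$ be a demand, and let $\sigma$ have ends $L,R$ and type $\kappa$. The definition gives the following.

- If $y$ is at or below $v_j$, then $\sigma$ dominates $\tau_j$ exactly when $(-L,\kappa)<(-L_j,\mathrm{demand})$.
- If $y$ is at or above $v_j$, then $\sigma$ dominates $\tau_j$ exactly when $(R,\kappa)<(R_j,\mathrm{demand})$.

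Consider a list of demands in spine order, none of which dominates another. Both $L_j$ and $R_j$ are nondecreasing along it. A token located below the list dominates a prefix of it, and a token located above the list dominates a suffix.

Let $U$ be the list of indices of the demands among $\tau_0,\dots,\tau_{m-1}$ that are dominated by none of these tokens. Define the *chain* $i_1,\dots,i_q$ as follows. If $U$ is empty, then $q=0$. Otherwise $i_1$ is the first element of $U$, and $i_{t+1}$ is the first $j\in U$ with $L_j>g_{i_t}$. The chain stops when $R_{i_t}\ge\psi_m$ or when there is no such $j$. By (4), the chain is strictly increasing.

**Lemma 3.** *If $q\ge1$ and $R_{i_q}\ge\psi_m$, then there are $q-1$ firings on the spine, and the output is $(R_{i_q}-x_m,\mathrm{demand})$. Otherwise there are $q$ firings on the spine, and the output is*

$$\min\Bigl\{\ \min_{0\le j<m}\bigl(\tau_j+(x_m-x_j)\bigr),\ \ (x_m-g_{i_q},\mathrm{supply})\Bigr\}, \tag{5}$$

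*where the last term is omitted if $q=0$.*

*Proof.* We start with three observations.

(A) *A dominated demand neither fires nor reaches $v_m$.* Let $\tau_s$ dominate the demand $\tau_t$. If $s<t$, then by (1) the running token arriving at $v_t$ is at most $\tau_s+(x_t-x_s)<\tau_t$. So $\tau_t$ is not picked up. If $s>t$, then $R_t\ge R_s\ge\psi_s$, so $\tau_t$ cannot fire before arriving at $v_s$. If it arrives there, it has become $\tau_t-(x_s-x_t)>\tau_s$, and it is replaced.

(B) *If $i\in U$ is picked up, it is not replaced while it is a demand.* At a later inner vertex $v_j$ it is $\tau_i-(x_j-x_i)$. This is at most $\tau_j$, because $\tau_j$ does not dominate $\tau_i$.

(C) *Let $j\in U$. If the running token $\sigma$ arriving at $v_j$ originates from $\tau_t$ with $t\notin U$, then $\tau_j$ is picked up.* If $\tau_t$ is a supply, then $\sigma=\tau_t+(x_j-x_t)\ge\tau_j$. The inequality is strict because the types differ. If $\tau_t$ is a demand, then some $\tau_s$ dominates it. Since $\tau_t$ was picked up and reached $v_j$, the proof of (A) shows that $s\ge j$. Therefore

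$$\sigma-(x_s-x_j)=\tau_t-(x_s-x_t)>\tau_s\ge\tau_j-(x_s-x_j),$$

and again $\sigma>\tau_j$.

We now show that the members of $U$ that are picked up are exactly those of the chain. The first member of $U$ is either the input or is picked up by (C). Suppose that $i\in U$ is picked up. If $R_i\ge\psi_m$, then by (B) it reaches $v_m$ as a demand. Otherwise it fires on the edge leaving $v_{f(i)}$.

In the latter case, a later $j\in U$ with $L_j\le g_i$ is not picked up. For $j\le f(i)$ this follows from (B). For $j>f(i)$, (1) shows that the running token arriving at $v_j$ is at most $(x_j-g_i,\mathrm{supply})<\tau_j$.

Let $j$ be the first member of $U$ with $L_j>g_i$, if there is one. Then $j>f(i)$ by (4). The running token arriving at $v_j$ is either $(x_j-g_i,\mathrm{supply})>\tau_j$ or of the form in (C). So $\tau_j$ is picked up, as claimed.

Together with (A), this gives the number of firings and settles the first case of the lemma. In the other case the output is a supply. It is either one of the supplies $\tau_j$ moved to $v_m$, or the supply made by the last firing. So it equals one of the terms in (5). By (1), it is at most every term in (5). ∎

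### 3.3 Successors that never change

Let $D=D(C)$ be the list of inner vertices whose side token is a demand dominated by no side token of $C$. This list does not depend on the input. We obtain $U$ from $D$ by deleting the prefix dominated by $\tau_0$ and possibly prepending $0$.

Let $i\in D\cup\{0\}$ be a demand with $R_i<\psi_m$. Define $\operatorname{next}(i)$ to be the first $j\in D$ with $L_j>g_i$, if there is one. By (4), $\operatorname{next}(i)>i$. Where they are defined, $f$, $g$ and $\operatorname{next}$ are nondecreasing along $D$.

The input and the elements it dominates have left ends at most $\varphi_0\le g_i$. Hence the chain satisfies $i_{t+1}=\operatorname{next}(i_t)$.

Call $j\in D$ *safe* if

$$\varphi_0<L_j\quad\text{and}\quad R_j<\psi_m .$$

Call $j$ *settled* if it is safe and $\operatorname{next}(j)$ exists and is safe. A *range* of a list is a set of consecutive elements.

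**Lemma 4.**

1. *The safe elements form a range of $D$. If $z$ is the last of them, then a safe $i$ is settled exactly when $g_i<L_z$. So the settled elements form a prefix of the safe range.*
2. *Let the spine of a cluster $C^+$ contain the spine of $C$. The safe range of $C$ is a range of safe elements of $D(C^+)$. Every settled element of $C$ is settled in $C^+$, with the same vertices $f(i)$ and $\operatorname{next}(i)$.*
3. *For every input, all chain elements except possibly $i_1,i_{q-1},i_q$ are settled.*

*Proof.* (1) The safe elements form a range because both ends are sorted along $D$. Let $i$ be safe. If $\operatorname{next}(i)$ exists, its left end exceeds $g_i\ge\varphi_0$, so it is safe exactly when it is at most $z$. It exists and is at most $z$ exactly when $L_z>g_i$.

(2) Each additional side token of $C^+$ lies at or below $v_0$, or at or above $v_m$. By (3), it has $L\le\varphi_0$ in the first case and $R\ge\psi_m$ in the second. So it dominates no safe element of $C$. Also, no inner vertex of $C$ outside $D(C)$ belongs to $D(C^+)$. Thus the safe range of $C$ is a range of $D(C^+)$. Its elements remain safe because $\varphi$ and $\psi$ are monotone.

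Let $i$ be settled in $C$. The vertex $f(i)$ is unchanged because $R_i<\psi_m$. The elements of $D(C)$ from $i$ to $\operatorname{next}(i)$ are safe, so they remain consecutive in $D(C^+)$. Hence $\operatorname{next}(i)$ is unchanged and is still safe.

(3) For $t\ge2$, we have $i_t\in D$ and $L_{i_t}>g_{i_{t-1}}\ge\varphi_0$. For $t<q$, we have $R_{i_t}<\psi_m$. So $i_2,\dots,i_{q-1}$ are safe, and $i_2,\dots,i_{q-2}$ are settled. ∎

## 4. Building all summaries with linear work

### 4.1 The hierarchy

We use standard tree contraction [1]. Initially each edge is a cluster of *level* $0$. At any time, the current clusters are the edges of a contracted tree.

Let $a$ be a leaf of that tree with parent $b\ne o$, sibling $c$ and grandparent $e$. The *shunt* at $a$ replaces the three *child clusters* $C(a,b)$, $C(c,b)$, $C(b,e)$ by their union $C(c,e)$. The new spine is the concatenation of the spines of the last two. We say that the shunt *closes* $C(a,b)$.

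For $t=1,2,\dots$, number the remaining leaves from left to right and select the even-numbered ones. First shunt the selected left children; these shunts and the resulting clusters have level $2t-1$. Then shunt the selected right children, with level $2t$. Stop when one leaf $a_0$ remains. We also regard the final cluster $C(a_0,o)$ as closed.

Two shunts of the same level could share a cluster only if the parents of their leaves were adjacent. The two leaves would then be consecutive, which is impossible because the odd-numbered leaves remain. Hence the children of a level-$k$ cluster have smaller levels, and the cluster has at most $3^k$ edges.

After iteration $t$ there are $\lceil n/2^t\rceil$ leaves, so fewer than $n/2^t$ shunts remain. Therefore

$$\text{at most } 2n\,2^{-k/2}\text{ shunts have level greater than }k. \tag{6}$$

The spines of the closed clusters partition the edges of $T$. We store each in an array, so every spine in the hierarchy is a subarray. The hierarchy and the arrays do not depend on $\lambda$, and they are built in $O(n)$ time.

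### 4.2 Following pointers

We will install a pointer from each settled vertex $j$ to $\operatorname{next}(j)$. A vertex receives at most one outgoing pointer. This pointer leads upward and never changes. The query $\operatorname{Jump}(v)$ returns the last vertex and the number of pointers on the current pointer path from $v$.

The next lemma uses the offsets of the classical depth-determination structure [2]. Postponing unions until a query needs them makes the cost per pointer constant.

**Lemma 5.** *Any sequence of pointer installations and Jump queries can be processed in time $O(n+\sum_Q(1+\log s_Q))$. The sum is over the queries, and $s_Q$ is the size of the component of the queried vertex in the pointer forest at the time of query $Q$.*

*Proof.* A new pointer is simply recorded, and it is *unmarked*. The components formed by marked pointers are *blocks*. Each block has one *top*, its only vertex without a marked outgoing pointer.

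Store the blocks as union–find trees, using union by size. The representative stores the size and the top. Each vertex stores an integer offset. The sum of the offsets on the union–find path from $v$ to its representative, inclusive, is the number of pointers from $v$ to its top. Thus a find in a block $B$ returns the top and this number in $O(1+\log|B|)$ time.

To answer $\operatorname{Jump}(v)$, find the block of $v$. While the current top has an outgoing pointer, follow it and find the block of its head. This visits distinct blocks $B_0,\dots,B_t$. It gives the answer, and also the number of pointers from each visited top to the end of the path. Add that number to the offset of the corresponding representative.

Now mark the $t$ pointers just followed, and unite the blocks by $t$ unions. When a representative $y$ is placed below a representative $y'$, subtract the offset of $y'$ from that of $y$. This restores the invariant.

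The query takes $O(1+t+\sum_j\log|B_j|)$ time. The potential $\sum_B\log|B|$ starts at zero and is never negative. The query changes it by at most $\log s_Q-\sum_j\log|B_j|$, so its amortized cost is $O(1+t+\log s_Q)$. Each pointer is marked at most once, so the values $t$ sum to $O(n)$. ∎

### 4.3 Summaries

The *summary* of a cluster $C$ consists of:

- the number $K(C)$;
- the token $\alpha(C)=\min_{0<j<m}(\tau_j+(x_j-x_0))$, regarded as located at $v_0$;
- the token $\omega(C)=\min_{0<j<m}(\tau_j+(x_m-x_j))$, regarded as located at $v_m$;
- the list $D(C)$ with its tokens, and the two ends of its settled range.

Empty minima are $+\infty$. Some side token dominates a given token at or below $v_0$ exactly when $\alpha(C)$ does. The same holds for $\omega(C)$ and tokens at or above $v_m$.

We say that the pointers of $C$ are *in place* if the installed pointers that touch inner vertices of $C$ are exactly the pointers $j\to\operatorname{next}(j)$ with $j$ settled in $C$.

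**Lemma 6.** *Suppose that a cluster of level at most $k$, where $k\ge1$, has its summary computed and its pointers in place. Then it can be evaluated on any valid input in $O(k)$ time, plus at most one Jump query with $\log s_Q=O(k)$.*

*Proof.* If $\tau_0$ is a demand and $\tau_0\le\alpha(C)$, then $i_1=0$. Otherwise $i_1$, if it exists, is the first element of $D$ not dominated by $\tau_0$. We find it by binary search.

At an unsettled chain element $i$, compare $R_i$ with $\psi_m$. If $R_i<\psi_m$, find $f(i)$ and $\operatorname{next}(i)$ by two binary searches. There are at most three such elements by Lemma 4(3). The settled chain elements are consecutive in the chain by Lemma 4(1), so one Jump passes all of them and counts them.

This gives $q$ and $i_q$. Lemma 3 then gives the result in constant time from $K(C)$, $\omega(C)$ and $\tau_0$. The lists and the queried pointer component lie on the spine, which has at most $3^k$ edges. ∎

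### 4.4 Tasks

Level-$0$ clusters have trivial summaries. With each shunt we associate a *task*, which computes the summary of $C=C(c,e)$ from those of $C(a,b)$, $C'=C(c,b)$ and $C''=C(b,e)$.

1. Evaluate $C(a,b)$ on $(r_a,\mathrm{demand})$. The output is the side token $\tau$ at $b$. Add the number of firings to $K(C')+K(C'')$ to obtain $K(C)$.

2. Put $\sigma'=\min\{\tau,\omega(C')\}$ and $\sigma''=\min\{\tau,\alpha(C'')\}$, both located at $b$. Then
$$\alpha(C)=\min\{\alpha(C'),\sigma''+d(c,b)\},\qquad \omega(C)=\min\{\omega(C''),\sigma'+d(b,e)\}.$$
   Form $D(C)$ by concatenating:
   - $D(C')$ without the suffix dominated by $\sigma''$;
   - the vertex $b$, if $\tau$ is a demand and $\tau\le\min\{\omega(C'),\alpha(C'')\}$;
   - $D(C'')$ without the prefix dominated by $\sigma'$.

3. Find the safe range by binary search. Find the settled range by binary search on the condition $g_i<L_z$ of Lemma 4(1), computing each required $g_i$ by a further binary search.

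4. By Lemma 4(2), the settled ranges of $C'$ and $C''$ are subranges of the settled range of $C$. The remaining settled elements form at most three ranges, called *batches*. Compute $\operatorname{next}$ on every batch, as described in Lemma 7 below.

5. *Finish*: install the pointers of the batches, and replace the three child clusters by $C$.

Steps 1 and 2 are correct by the definitions and Section 3.2.

A task may start once its child clusters are finished; level-$0$ clusters are finished from the outset. Tasks may otherwise be interleaved arbitrarily, provided that Step 5 is not interrupted. Steps 1–4 leave the summaries of the children and the installed pointers intact.

The maximal finished clusters form the *frontier*. Each execution of Step 5 is a shunt on three frontier clusters. So the frontier is always the edge set of a contracted tree, which we maintain in constant time per task.

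Every frontier cluster has its pointers in place. To see this, consider the clusters of the hierarchy that have a given inner vertex $v$. They form a sequence with nested spines, each a child of the next. Only their tasks install pointers touching $v$. If one of them is on the frontier, it is the last finished member of the sequence. The claim now follows by induction from Lemma 4(2). In particular, Lemma 6 applies in Step 1.

A *round* is a set of comparisons that can all be specified before any of their outcomes is known. A comparison made on its own counts as a round.

**Lemma 7.** *A task of level $k$ can be performed with $O(k^2)$ rounds of comparisons involving $\lambda$ and at most one Jump query. Apart from the Jump queries, all tasks together take $O(n)$ time. The constants do not depend on $\lambda$.*

*Proof.* Steps 1–3 take $O(k^2)$ time apart from the Jump.

For Step 4 we use a merging routine that locates $s$ sorted keys in a sorted array of length $s'$. Locate the middle key by binary search, split the keys and the array there, and recurse on both sides in parallel. At depth $t$ there are at most $2^t$ searches, in disjoint subarrays. By concavity, the work is

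$$O\Bigl(\sum_{0\le t\le\log s}2^t\bigl(1+\log(1+s'/2^t)\bigr)\Bigr)=O(s+\sqrt{ss'})=O(s+s'),$$

where we used $\log(1+y)\le2\sqrt y$. If $s,s'\le 3^k$, there are $O(k^2)$ rounds.

Consider a batch with $s$ elements, first element $i$ and last element $i'$. Compute $f$ and $\operatorname{next}$ at $i$ and $i'$ by binary search. Copy into arrays the batch and the part of $D(C)$ from $\operatorname{next}(i)$ to $\operatorname{next}(i')$.

Locate the sorted right ends of the batch in $\psi_{f(i)},\dots,\psi_{f(i')}$. This gives $f$ and $g$ on the batch. Then locate the sorted values of $g$ among the left ends of the copied part of $D(C)$. This gives $\operatorname{next}$. The batch takes $O(k^2)$ rounds and $O(k+\mu)$ time, including Step 5, where

$$\mu=s+\bigl(f(i')-f(i)\bigr)+\bigl(\operatorname{next}(i')-\operatorname{next}(i)\bigr)$$

and the differences count spine edges.

Fix a closed cluster $\widehat C$ whose spine has $m$ edges. Consider the batches of all clusters whose spines lie in that spine. By Lemma 4(2), they are pairwise disjoint ranges of the settled range of $\widehat C$, and their values of $f$ and $\operatorname{next}$ agree with those in $\widehat C$. Both functions are nondecreasing there. So each of the three terms of $\mu$ sums to at most $m$ over these batches.

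The closed spines partition the edges, so $\sum\mu=O(n)$ over all batches. Finally, (6) shows that the terms $O(k^2)$ sum to $O(n\sum_k k^2 2^{-k/2})=O(n)$. ∎

## 5. The search

Run the greedy test at $\lambda_0$. If $\lambda_0$ is feasible, we are done. Otherwise maintain a nonempty open interval $I=(\lambda^-,\lambda^+)$ with $\lambda^-$ infeasible and $\lambda^+$ feasible. Initially $I=(\lambda_0,\lambda_1)$.

### 5.1 Symbolic execution and fast tests

We execute the tasks with $\lambda$ as an indeterminate. Every radius and every end of a token is a constant, or a constant plus or minus some $r_v$. So it is an affine function of $\lambda$, which we store by its two coefficients. The control flow depends on $\lambda$ only through the signs of differences of these functions.

A comparison is *resolved* if its sign, possibly zero, is constant on $I$. Otherwise the difference has a unique root in $I$, the *critical value* of the comparison. A task proceeds past a round only when all comparisons of that round are resolved. Since $I$ only shrinks, we have the following.

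**Invariant.** *For every $\lambda$ in the current interval $I$, substituting $\lambda$ into the computation performed so far by the tasks gives a valid partial execution of the tasks for that fixed $\lambda$.*

In particular, the bounds of Lemma 7 apply to the symbolic execution. Fix an integer constant $\gamma$ such that a task of level $k$ has at most $\gamma k^2$ rounds, and all tasks together issue at most $\gamma n$ comparisons. We give every task at least one round, possibly empty.

**Lemma 8.** *Suppose that $M$ tasks are unfinished and that all finished clusters have level at most $k$, where $k\ge1$. Then any $\lambda\in I$ can be tested for feasibility in $O((M+1)k)$ time, where a Jump query is charged $O(1+\log s_Q)$ as in Lemma 5.*

*Proof.* Initially there are $n-1$ tasks and $2n-1$ frontier clusters. Each finished task reduces the size of the frontier by two. So the frontier has $2M+1$ clusters.

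By the invariant, their summaries and pointers are correct for $\lambda$. Evaluate them from the bottom up using Lemma 6, substituting $\lambda$ into a stored function only when it is read. At each nonleaf of the contracted tree, take the minimum of the arriving tokens. Add up the firings, including a possible firing at $o$. This gives $N(\lambda)$, and Lemma 2 applies. ∎

A test may reorganize the union–find trees. It changes no pointer, so it does not affect the answer to any later Jump query.

### 5.2 The schedule

We run *phases* $k=1,2,\dots$ until all tasks are finished. During phase $k$, a task of level at most $k$ starts as soon as its child clusters are finished. A started task runs up to its next round and waits there. Waiting tasks carry over from one phase to the next.

Phase $k$ consists of $\gamma k^3$ *iterations*. Each iteration does the following.

1. Collect the multiset of critical values of all unresolved comparisons of waiting tasks.
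2. Repeat $k$ times, or until the multiset is empty: test its median by Lemma 8, move the appropriate end of $I$ to that median, and discard the values that are no longer in $I$.
3. Every waiting task whose round is now resolved runs to its next round or finishes. The other waiting tasks are *delayed* in this iteration.

Let $M_k$ be the number of unfinished tasks after phase $k$, and put $M_0=n-1$.

**Lemma 9.** $M_k=O(n\,2^{-k/2})$.

*Proof.* Each test at least halves the multiset. So an iteration of phase $k$ leaves at most $\gamma n2^{-k}$ unresolved comparisons, and it delays at most that many tasks. At most $\gamma^2k^3n2^{-k}$ tasks are delayed during the phase.

Call a task of level at most $k$ *affected* if it or one of its descendants in the hierarchy is delayed during the phase. Levels increase strictly toward the root of the hierarchy. Hence at most $\gamma^2k^4n2^{-k}$ tasks are affected.

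We claim that an unaffected task of level $j\le k$ is finished by the end of iteration $j\gamma k^2$ of the phase. By induction, its children are finished by the end of iteration $(j-1)\gamma k^2$. From then on it completes one round per iteration, and it has at most $\gamma k^2$ rounds. This proves the claim.

Every task still unfinished after the phase is therefore affected or has level greater than $k$. By (6),

$$M_k\le\gamma^2k^4n2^{-k}+2n2^{-k/2}=O(n2^{-k/2}).\qquad ∎$$

In particular, all tasks are finished after $O(\log n)$ phases.

### 5.3 Proof of Theorem 1

**Correctness.** Once all tasks are finished, the frontier is the single cluster $C(a_0,o)$. Evaluate it symbolically on $(r_{a_0},\mathrm{demand})$. Resolve each of the $O(\log n)$ comparisons in turn, by testing its critical value, if it has one, and shrinking $I$.

The number of firings and the type of the output are now the same for all $\lambda\in I$. Thus $N(\lambda)$ is constant on $I$.

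We have $\lambda^-<\lambda^*\le\lambda^+$. If $\lambda^*<\lambda^+$, then $I$ would contain both feasible and infeasible values, contradicting Lemma 2. Hence $\lambda^*=\lambda^+$. One run of the greedy test at $\lambda^+$ returns an optimal set of centers.

**Running time.** We account for each part of the algorithm.

- *Setup.* The normalization, the hierarchy and the two plain greedy runs take $O(n)$ time.

- *Tasks.* By the invariant and Lemma 7, the tasks take $O(n)$ time apart from Jump queries. A task of level $k$ is charged $O(k)$ for its Jump, and these charges sum to $O(n)$ by (6). The additive $O(n)$ term of Lemma 5 is paid once for the whole algorithm.

- *Tests.* Phase $k$ is run only if $M_{k-1}\ge1$. It makes at most $\gamma k^4$ tests, each costing $O(kM_{k-1})$ by Lemma 8. By Lemma 9, the total is
$$O\Bigl(n\sum_{k\ge1}k^5\,2^{-k/2}\Bigr)=O(n).$$

- *Selection and scheduling.* Keep the unresolved comparisons in one list, and keep a count of them for each waiting task. Check whether a task can start at the beginning of the phase equal to its level and whenever one of its children finishes. The median selections of an iteration run on geometrically shrinking multisets, so they take time linear in the size of the initial multiset. That multiset consists of new comparisons and those left over from the previous iteration. There are at most $\gamma n$ new comparisons in total, and the leftovers total at most $\sum_k\gamma k^3\cdot\gamma n2^{-k}=O(n)$. There are $O(\log^4 n)$ iterations, each with constant additional overhead.

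- *Final evaluation.* This makes $O(\log n)$ tests, each costing $O(\log n)$.

The total time is $O(n)$, and hence so is the space. The number $p$ is used only for comparison with $N(\lambda)$, so no constant depends on it. ∎
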